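\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\TV}{\operatorname{TV}}

\title{Large sample theory for the unmodified Buckley--James estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Buckley--James estimator extends least squares to right-censored responses. For continuous errors, its asymptotic normality has been proved only after truncating or downweighting the upper tail of the Kaplan--Meier estimator on which it is built. We prove asymptotic normality for the original estimating equation. The errors need finite variance and finite Fisher information, the covariates are bounded, and no smoothness, moment or tail condition is placed on the censoring distribution. The proof treats the estimated mean residual life as a nonpredictable weight bundled with the regression parameter. The solution nearest to the Gehan estimator is always asymptotically normal. If the error hazard is nondecreasing and obeys a mild growth bound, then all solutions are asymptotically equivalent. Without monotonicity of the hazard, inconsistent solutions can occur.
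\end{abstract}

\section{Introduction}

The linear model for a censored response, also called the accelerated failure time model, is the main alternative to the Cox model in survival analysis. \cite{bj} proposed to fit it by replacing each censored residual with its conditional mean under the Kaplan--Meier estimator computed from the residuals, and then solving the normal equations. The method has no tuning parameter, reduces to least squares when there is no censoring, and has long been recommended for applications \citep{mh}.

Its theory is incomplete, because every imputed value involves the Kaplan--Meier estimator all the way to the largest residual, at a parameter value that is not the true one. \cite{js} gave conditions for consistency with a single covariate. \cite{ritov} obtained asymptotic normality after truncating the residuals at a fixed point, and connected the estimating function with the rank statistics of \cite{tsiatis}. \cite{ly} obtained it for a modified estimator, in which a smooth weight removes risk sets smaller than a power of $n$, under smoothness conditions on both the error and the censoring distributions. The iterative procedure of \cite{jly} rests on their expansion. \cite{ying} dispensed with tail modifications for rank statistics with bounded weights, but the Buckley--James weight is unbounded and itself depends on the extreme tail. For discontinuous errors the limit need not be normal \citep{ky}. To our knowledge, asymptotic normality of the original estimator with continuous errors has remained open. So has the question of which solutions of the equation are consistent; see \cite{sy} for comments on this difficulty.

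We answer these questions starting from an idea of \cite{nw}, also used for rank estimators by \cite{nky}. An integrand that is not predictable is regarded as a nuisance parameter bundled with the parameter of interest, and is placed in a Donsker class by a convex hull argument. For the Buckley--James equation this handles the range where risk sets are of order $n$, and it also gives a bound that holds on the whole parameter space. The new ingredient concerns the remaining tail. Finite Fisher information implies that a change of order $n^{-1/2}$ in the parameter inflates the Kaplan--Meier estimator by at most a bounded factor, up to the last observation and however fast the censoring empties the risk set.

Section 2 gives two general lemmas. In Section 3 we prove asymptotic normality (Proposition \ref{p:normal}), show that it holds for every solution when the hazard is nondecreasing (Proposition \ref{p:global}), and exhibit an inconsistent solution when it is not (Proposition \ref{p:example}). Section 4 discusses the scope of the results.

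\section{Z-estimation with discontinuous estimating functions and bundled weights}

We write $|\cdot|$ for the Euclidean norm and $a^{\otimes2}=aa'$. Probabilities are outer probabilities where measurability is in doubt. The two lemmas of this section are proved in the Appendix.

Let $\Psi_n:\R^d\to\R^d$ be a random, locally bounded Borel map. If it has jumps it may have no root, so we fill in the jumps as is done for discontinuous differential equations:
$$
\overline\Psi_n(\theta)=\bigcap_{r>0}\overline{\rm conv}\{\Psi_n(\vartheta):|\vartheta-\theta|<r\}.
$$
Fix a tolerance $c_n\ge0$ with $c_n=o(n^{-1/2})$; the choice $c_n=0$ is allowed. We call $\theta$ a {\sl solution} if $\overline\Psi_n(\theta)$ contains a vector of norm at most $c_n$. The set ${\cal S}_n$ of solutions is closed. It contains all exact roots and, for $d=1$, all points at which $\Psi_n$ changes sign.

\begin{lem}[Existence and asymptotic representation]\label{l:z}
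Let $A$ be a symmetric positive definite matrix, $W_n=O_p(n^{-1/2})$ and $0<\alpha\le1/2$. Suppose that for every $K<\infty$
\begin{equation}\label{linear}
\sup_{|\theta-\theta_0|\le Kn^{-\alpha}}
\frac{|\Psi_n(\theta)-W_n+A(\theta-\theta_0)|}{n^{-1/2}+|\theta-\theta_0|}=o_p(1),
\end{equation}
and put $\theta_n^*=\theta_0+A^{-1}W_n$.

(i) With probability tending to one ${\cal S}_n$ is not empty. If $\tilde\theta_n-\theta_0=O_p(n^{-1/2})$ and $\hat\theta_n$ is a point of ${\cal S}_n$ nearest to $\tilde\theta_n$, then $\hat\theta_n=\theta_n^*+o_p(n^{-1/2})$.

(ii) Suppose also that for some $c>0$, with probability tending to one,
\begin{equation}\label{inward}
(\theta-\theta_0)'\Psi_n(\theta)\le-c|\theta-\theta_0|^2\quad\mbox{whenever }|\theta-\theta_0|\ge n^{-\alpha}.
\end{equation}
Then $\sup_{\theta\in{\cal S}_n}|\theta-\theta_n^*|=o_p(n^{-1/2})$.

(iii) Let $\Sigma_n\to\Sigma$ in probability, where $2\Sigma-A$ is symmetric positive definite. Let $\theta^{(0)}-\theta_0=O_p(n^{-1/2})$ and $\theta^{(k+1)}=\theta^{(k)}+\Sigma_n^{-1}\Psi_n(\theta^{(k)})$. Then $\sup_{k\ge k_n}|\theta^{(k)}-\theta_n^*|=o_p(n^{-1/2})$ for every sequence $k_n\to\infty$.
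\end{lem}

We next consider integrals with estimated weights. For a function $w$ on an interval $I$, let $\TV_I(w)$ be its total variation and $\|w\|_I=\sup_I|w|+\TV_I(w)$. This norm is submultiplicative. For a signed or vector measure $\nu$, let $\osc_I(\nu)$ be the supremum of $|\nu(I')|$ over intervals $I'\subset I$. If $I$ is partitioned into intervals $I^1,\dots,I^k$, then
\begin{equation}\label{abel}
\Big|\int_Iw\,d\nu\Big|\le\sup_I|w|\sum_{l=1}^k|\nu(I^l)|+\TV_I(w)\max_l\osc_{I^l}(\nu).
\end{equation}
Indeed, on $I^l$ the function $w$ is a constant, at most $\sup_I|w|$ in size, plus a difference of two nonnegative monotone functions whose suprema add up to $\TV_{I^l}(w)$. Each of the latter is a mixture of indicators of intervals. For $k=1$ we obtain $|\int_Iw\,d\nu|\le\|w\|_I\osc_I(\nu)$.

Let $(\eps_i,\tilde C_i,Z_i)$ be i.i.d. copies of $(\eps,\tilde C,Z)$, where $|Z|\le1$ and $\eps$ is independent of $(\tilde C,Z)$. Suppose that $\eps$ has finite variance, a bounded density $f$ and cumulative hazard $\Lambda$. Put
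\begin{equation}\label{Mi}
M_i(t)=1(\eps_i\le t\wedge\tilde C_i)-\Lambda(t\wedge\eps_i\wedge\tilde C_i).
\end{equation}
With $a(Z)$ equal to $1$ or to a coordinate of $Z$, define for $\gamma\in\R^d$
$$
\mathbb M_n(w,\gamma)=n^{-1/2}\sum_{i=1}^na(Z_i)\int w(t-\gamma'Z_i)\,dM_i(t).
$$
The integrals are pathwise. We use weights of the form $w(t)=w_1(t)+tw_2(t)$, with $w_1$ and $w_2$ of bounded variation.

\begin{lem}[Bundled weights]\label{l:w}
(i) Uniformly in $w_1$, $w_2$ and $\gamma\in\R^d$,
$$
|\mathbb M_n(w,\gamma)|\le O_p(1)\{\|w_1\|_\R+(1+|\gamma|)\|w_2\|_\R\}.
$$
(ii) Let $\delta_n\to0$, and let $\hat w_\gamma$, $|\gamma|\le\delta_n$, be random weights of this form, jointly Borel in $\gamma$, $t$ and the data, with $\sup_\gamma(\|\hat w_{\gamma,1}\|_\R+\|\hat w_{\gamma,2}\|_\R)=O_p(1)$. Suppose that $\sup_\gamma|\hat w_\gamma(t)-w(t)|=o_p(1)$ for almost every $t$, where $w$ is a fixed weight of this form. Then $\sup_\gamma|\mathbb M_n(\hat w_\gamma,\gamma)-\mathbb M_n(w,0)|=o_p(1)$.
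\end{lem}

{\sc Remark:} Lemma \ref{l:w} adapts the convex hull argument of \cite{nw} to a time scale that moves with the parameter. The weights may depend on the entire sample. The lemma does not by itself give (\ref{linear}) for the Buckley--James function, whose weights need not have variation bounded in probability on the whole line.

\section{The Buckley--James estimator}

Let $T=\theta_0'Z+\eps$, where the intercept is absorbed in $\eps$. We observe $n$ i.i.d. copies of $(Y,\Delta,Z)$, where $Y=T\wedge C$, $\Delta=1(T\le C)$ and $-\infty<C\le\infty$. Put $e_i(\theta)=Y_i-\theta'Z_i$ and $\hat\tau_\theta=\max_ie_i(\theta)$, and define
\begin{align*}
R_\theta(t)&=\sum_i1\{e_i(\theta)\ge t\},&
\bar Z_\theta(t)&=R_\theta(t)^{-1}\sum_iZ_i1\{e_i(\theta)\ge t\},\\
N_\theta(t)&=\sum_i\Delta_i1\{e_i(\theta)\le t\},&
L_\theta(t)&=\sum_i\Delta_i\{Z_i-\bar Z_\theta(e_i(\theta))\}1\{e_i(\theta)\le t\},
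\end{align*}
with $0/0=0$. We identify $N_\theta$ and $L_\theta$ with the measures they generate. The Kaplan--Meier estimator and its mean residual life are
$$
\hat S_\theta(t)=\prod_{s\le t}\Big\{1-\frac{dN_\theta(s)}{R_\theta(s)}\Big\},\qquad
\hat m_\theta(t)=\int_t^{\hat\tau_\theta}\prod_{t<s\le u}\Big\{1-\frac{dN_\theta(s)}{R_\theta(s)}\Big\}du,
$$
with $\hat m_\theta(t)=0$ for $t\ge\hat\tau_\theta$. This is the original convention, under which the largest residual is treated as uncensored. The Buckley--James estimating function is
\begin{equation}\label{BJ}
\Psi_n(\theta)=\frac1n\sum_{i=1}^n(Z_i-\bar Z_n)\{e_i(\theta)+(1-\Delta_i)\hat m_\theta(e_i(\theta))\},
\end{equation}
where $\bar Z_n$ is the sample mean. The Buckley--James algorithm is the iteration in Lemma \ref{l:z}(iii) with $\Sigma_n=n^{-1}\sum_i(Z_i-\bar Z_n)^{\otimes2}$.

Let $F$, $S=1-F$, $\lambda$ and $\Lambda$ be the distribution, survival, hazard and cumulative hazard functions of $\eps$, and let $\tau_F=\sup\{t:S(t)>0\}$. We use the following conditions.

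\medskip
{\sc Assumption} (A): $\eps$ is independent of $(C,Z)$.

\smallskip
{\sc Assumption} (B): $Z$ is bounded, $P(\Delta=1)>0$, and ${\rm Var}(Z\mid\Delta=1)$ is nonsingular.

\smallskip
{\sc Assumption} (C): $E\eps^2<\infty$, and $\eps$ has an absolutely continuous density $f$ with $\int(f'/f)^2dF<\infty$.

\smallskip
{\sc Assumption} (D): For a given $\alpha\in(0,1/2]$, $\lambda(t)S(t)^\alpha\to0$ as $t\uparrow\tau_F$.

\smallskip
{\sc Assumption} (E): $\lambda$ is nondecreasing on $(-\infty,\tau_F)$, and (D) holds with some $\alpha<1/2$.

\medskip
Assumptions (A)--(D) are in force throughout. We show in (\ref{l2}) that (C) implies (D) with $\alpha=1/2$, so (D) is no additional restriction; it only fixes the size of the neighborhood in (\ref{linear}). Assumption (E) is used only in Proposition \ref{p:global}. It holds for normal, logistic, extreme value and Laplace errors. By rescaling we take $|Z|\le1$.

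Put $\tilde C=C-\theta_0'Z$, $G(t)=P(\tilde C\ge t)$ and $\tau=\sup\{t:S(t)G(t)>0\}\le\infty$. For $t<\tau$ let
$$
m(t)=\frac{\int_t^\tau S(u)\,du}{S(t)},\qquad\mu(t)=E(Z\mid\tilde C\ge t),\qquad
\Gamma(t)=E[1(\tilde C\ge t)\{Z-\mu(t)\}^{\otimes2}],
$$
and let $m=0$ on $[\tau,\infty)$. With $M_i$ as in (\ref{Mi}), define
\begin{equation}\label{AB}
W_n=-\frac1n\sum_{i=1}^n\int_{-\infty}^\tau m(Z_i-\mu)\,dM_i,\qquad
A=\int_{-\infty}^\tau mS\,\Gamma\lambda'\,dt,\qquad B=\int_{-\infty}^\tau m^2\,\Gamma\,dF .
\end{equation}
The integrals are shown to be finite below, and ${\rm Var}(n^{1/2}W_n)=B$.

We omit $\theta$ from the notation when $\theta=\theta_0$. Thus $e_i=\eps_i\wedge\tilde C_i$ and $e_i(\theta)=e_i-V_i$, where $V_i=(\theta-\theta_0)'Z_i$. The processes $M=\sum_iM_i$ and $L=\sum_i\int(Z_i-\bar Z)\,dM_i$ are martingales in the filtration generated by all $(\tilde C_i,Z_i)$ and the failure history. Their jumps are bounded by $2$, and their predictable variations are dominated by $4\int R\,d\Lambda$.

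The bundled nuisance parameter is $\hat\eta_\theta(t)=t+\hat m_\theta(t)$. On $(-\infty,\hat\tau_\theta]$ it is a nondecreasing step function with $d\hat\eta_\theta=\hat m_\theta\,dN_\theta/R_\theta$. The imputed residual in braces in (\ref{BJ}) therefore equals
$$
\psi_i=\hat\eta_\theta(-\infty)+\int1\{e_i(\theta)\ge t\}\,\hat m_\theta(t)\frac{dN_\theta(t)}{R_\theta(t)}-\Delta_i\hat m_\theta(e_i(\theta)).
$$
Summing against $Z_i-\bar Z_n$ gives the rank form of the estimating function, which goes back to \cite{ritov}:
\begin{equation}\label{rank}
n\Psi_n(\theta)=-\int\hat m_\theta\,dL_\theta .
\end{equation}
Summing over $\{i:e_i(\theta)>t\}$ shows that for $t<\hat\tau_\theta$, $\hat\eta_\theta(t)$ is the average of the $\psi_i$ over this set. Now $\psi_i\ge e_i(\theta)$ for all $i$, and $\psi_i\ge\hat\eta_\theta(-\infty)$ for censored $i$. Hence
\begin{equation}\label{lower}
\hat m_\theta(t)\ge\frac1n\sum_i\{e_i(\theta)-t\}_+,\qquad
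\hat\eta_\theta(-\infty)\ge\frac{\sum_i\Delta_i\eps_i}{\sum_i\Delta_i}-|\theta-\theta_0| .
\end{equation}
Finally, removing one subject from a risk set of size $k$ changes its covariate mean by at most $2/k$, so
\begin{equation}\label{tvz}
\TV_{(-\infty,t]}(\bar Z_\theta)\le2\log\{n/R_\theta(t)\},\qquad t\le\hat\tau_\theta .
\end{equation}

\subsection{The Buckley--James estimator: the upper tail}

Choose $t_j$ with $S(t_j)=2^{-j}$ for $j\ge1$, and put $t_0=-\infty$, $I_j=(t_j,t_{j+1}]$ and $n_j=n2^{-j}$. For $t<\tau_F$ let
$$
\bar m(t)=E(\eps-t\mid\eps>t),\qquad\bar\lambda(t)=E\{|f'/f|(\eps)\mid\eps>t\}.
$$
Then $m\le\bar m$. Since $f(t)=-\int_t^\infty f'$, the density is bounded and $\lambda\le\bar\lambda$. By Hardy's inequality, the map $g\mapsto E\{g(\eps)\mid\eps>\cdot\}$ has norm at most $2$ on $L_2(F)$; see \cite{rw} and \cite{ej} for its role in survival analysis. So $\bar m$ and $\bar\lambda$ belong to $L_2(F)$. As $S\lambda'=f'+f\lambda$, it follows that
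\begin{equation}\label{integrable}
\int_{-\infty}^{\tau_F}\bar mS|\lambda'|\,dt<\infty ,
\end{equation}
and the quantities in (\ref{AB}) are well defined.

Each of $h=\bar m$ and $h=\bar\lambda$ is a nonnegative nonincreasing function divided by $S$. Therefore $\sup_{I_j}h\le2h(t_j)\le4\inf_{I_{j-1}}h$ for $j\ge1$, while $F(I_{j-1})=2^{-j}$. Put $m_j=\bar m(t_j)$ and $\lambda_j=\sup\{\lambda(t):t\le t_{j+2}\}$. We conclude that
\begin{equation}\label{l2}
a_j=2^{-j/2}m_j\quad\mbox{and}\quad b_j=2^{-j/2}\lambda_j\quad(j\ge1)\quad\mbox{are square summable.}
\end{equation}
In particular (D) holds with $\alpha=1/2$. Note also that $I_j$ has length at most $2m_j$ for $j\ge1$.

Fix $K$, and let $\delta_n=Kn^{-\alpha}$ and $\Theta_n=\{\theta:|\theta-\theta_0|\le\delta_n\}$. Fix also $\kappa\ge2$ and let $J=\lfloor\log_2(\kappa n)\rfloor+1$, so that $1/(2\kappa)\le n_J<1/\kappa$. Call $j$ {\sl regular} if $n_j\ge\kappa$ and $G(t_{j+2})\ge n_j^{-\alpha/2}$. The regular indices form a nonrandom initial segment $\{j:0\le j<j^*\}$, with $j^*\le J$. Let $E_n$ be the event that
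$$
\sum_i1(\eps_i\ge t)\le\kappa nS(t)\ \mbox{ for all }t,\qquad
R(t_{j+2})\ge n_j^{1-\alpha/2}/8\ \mbox{ for all }j<j^*.
$$
The first requirement fails with probability $1/\kappa$ \citep{daniels}. By the binomial Chernoff bound, the second fails with probability at most $\sum_{j:n_j\ge\kappa}\exp(-n_j^{3/4}/32)$. So $\inf_nP(E_n)\to1$ as $\kappa\to\infty$, and it is enough to argue on $E_n$ for each fixed $\kappa$.

In what follows, $\lesssim$ hides constants that depend only on $K$, $\kappa$, $\alpha$ and the model. The symbol $\xi_n$ denotes a random variable, not always the same, that is $O_p(1)$ and does not depend on $\theta$, $t$ or $j$. For every $p>0$ we have $\sum_{j\le J}n_j^{-p}\lesssim1$ and, because $a_j\to0$,
\begin{equation}\label{gain}
\sum_{j=1}^Jm_jn_j^{1/2-p}=n^{1/2}\sum_{j=1}^Ja_jn_j^{-p}=o(n^{1/2}).
\end{equation}
Assumption (D) gives
\begin{equation}\label{small}
\delta_n\lambda_j\lesssim n_j^{-\alpha}\quad(0\le j\le J),\qquad\delta_n\lambda_J\to0 .
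\end{equation}
Each block has $\Lambda$-measure $\log2$, so for large $n$ the blocks $I_0,\dots,I_{J+1}$ are longer than $5\delta_n$. For $j\le J$ the closed $5\delta_n$-neighborhood $I_j^+$ of $I_j$ is then covered by $I_j$ and its adjacent blocks. On $E_n$ we have $R\le2\kappa n_j$ on $I_j^+$, $\hat\tau<t_J$, and $\hat\tau_\theta<t_{J+1}$ for $\theta\in\Theta_n$.

The first result extends the linear bound of \cite{gill} for the Kaplan--Meier estimator from $\theta_0$ to all of $\Theta_n$.

\begin{prop}\label{p:envelope}
On $E_n$, for all $\theta\in\Theta_n$, $t\le\hat\tau_\theta$ and $1\le j\le J$,
$$
\hat S_\theta(t)\le\xi_nS(t),\qquad\hat m_\theta(t)\le\xi_n\bar m(t),\qquad\|\hat m_\theta\|_{I_j}\le\xi_nm_j .
$$
\end{prop}

{\sc Proof:} Let $t\le u\le\hat\tau_\theta$ and $I=(t+\delta_n,u-\delta_n]$, so that $R>0$ on $I$. A failure with $e_i\in I$ has $e_i(\theta)\in(t,u]$ and $R_\theta(e_i(\theta))\le R(e_i-2\delta_n)$. Hence
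\begin{equation}\label{haz}
\int_{(t,u]}\frac{dN_\theta}{R_\theta}\ge\int_I\frac{dN(s)}{R(s-2\delta_n)}
=\Lambda(I)+\int_I\frac{dM(s)}{R(s-2\delta_n)}-\int_I\Big\{1-\frac{R(s)}{R(s-2\delta_n)}\Big\}d\Lambda(s).
\end{equation}
The right side no longer involves $\theta$, and its integrands are predictable. At the $k$th largest residual, $R\ge k$. The quadratic variation of the martingale in (\ref{haz}) is thus at most $\sum_kk^{-2}$, and its supremum is $O_p(1)$ by Doob's inequality. Next,
$$
1-\frac{R(s)}{R(s-2\delta_n)}\le\sum_l\frac{1(e_l<s\le e_l+2\delta_n)}{R(e_l)} .
$$
If $e_l\in I_j$, then $\Lambda(e_l+2\delta_n)-\Lambda(e_l)\le2\delta_n\lambda_j\lesssim n_j^{-\alpha}\lesssim R(e_l)^{-\alpha}$. So the last integral in (\ref{haz}) is $\lesssim\sum_kk^{-1-\alpha}<\infty$. Finally $\Lambda(I)\ge\Lambda(u)-\Lambda(t)-2\delta_n\lambda_J$, also when $I$ is empty. Since $1-x\le e^{-x}$, we obtain
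$$
\prod_{t<s\le u}\{1-dN_\theta(s)/R_\theta(s)\}\le\xi_nS(u)/S(t).
$$
Letting $t\to-\infty$ gives the first claim, and integrating over $u$ gives the second. Because $t+\hat m_\theta(t)$ is nondecreasing, $\TV_{I_j}(\hat m_\theta)\le\hat m_\theta(t_{j+1})+2(t_{j+1}-t_j)$, which gives the third. \hfill$\Box$

\medskip
To compare $\theta$ with $\theta_0$ more closely, cut $I_j$ into $k_j=\lceil n_j^{\alpha/2}\rceil$ cells of equal $\Lambda$-measure. Let $\omega_j$ be the largest value of $\osc(M)+\osc(L)$ over the cells of $I_j$ and its adjacent blocks. We apply the Burkholder--Rosenthal inequality
$$
E\sup|X|^4\lesssim E\langle X\rangle^2+E\sum|\mbox{jumps of }X|^4
$$
to the coordinates $X$ of $M$ and $L$ on each cell, and add over the cells. This gives $E\omega_j^4\lesssim n_j^2/k_j+n_j$, and therefore
\begin{equation}\label{omega}
E\omega_j\lesssim n_j^{1/2-\alpha/8},\qquad
\omega_j\{1+\log(2\kappa n_j)\}\le\xi_nn_j^{1/2-\alpha/16}\qquad(0\le j\le J).
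\end{equation}
For the second bound, divide the left side by $n_j^{1/2-\alpha/16}$ and sum over $j$; the sum has bounded expectation.

\begin{prop}\label{p:compare}
On $E_n$ the following hold for all $\theta\in\Theta_n$, where $\delta=|\theta-\theta_0|$.

(i) For $0\le j\le J$, $\ \osc_{I_j}(L_\theta-L)\le\xi_nD_j$, where $D_j=\delta\lambda_jn_j+n_j^{1/2-\alpha/16}$.

(ii) For $j<j^*$ and $t\le t_{j+1}$, $\ \hat\tau_\theta>t$ and $|\hat S_\theta(t)/S(t)-1|\le\xi_nn_j^{-\alpha/2}$.

Moreover, $\sup_{\theta\in\Theta_n}|\hat m_\theta(t)-m(t)|=o_p(1)$ for each $t<\tau$.
\end{prop}

{\sc Proof:} Under both $\theta$ and $\theta_0$, the risk set of subject $i$ contains $\{l:e_l>e_i+2\delta\}$ and is contained in $\{l:e_l\ge e_i-2\delta\}$. Let $r_i^-<r_i^+$ be the sizes of these two sets, and put $q_i=(r_i^+-r_i^-)/r_i^+$. Comparing each covariate mean with the mean over the larger set gives
\begin{equation}\label{zbar}
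|\bar Z_\theta(e_i(\theta))-\bar Z(e_i)|\le4q_i .
\end{equation}

By (\ref{small}), a window $[s,s+2\delta]\subset I_j^+$ meets a bounded number of cells. Since $dN=dM+R\,d\Lambda$,
\begin{equation}\label{window}
N[s,s+2\delta]\lesssim\delta\lambda_jR(s)+\omega_j\le\xi_nD_j .
\end{equation}
Now $r_i^+-r_i^-$ counts the subjects $l$ with $|e_l-e_i|\le2\delta$. We sum $q_i$ over the failures within distance $\delta$ of $I_j$, and interchange the sums over $i$ and $l$. With $l$ ranging over the at most $2\kappa n_j$ subjects within distance $3\delta$ of $I_j$, (\ref{window}) and (\ref{omega}) yield
\begin{align}
\sum_iq_i&\le\sum_l\Big\{\frac{N[e_l-2\delta,e_l]}{R(e_l-2\delta)}+\frac{N[e_l,e_l+2\delta]}{R(e_l)}\Big\}\nonumber\\
&\lesssim\sum_l\Big\{\delta\lambda_j+\frac{\omega_j}{R(e_l)}\Big\}\le\xi_nD_j .\label{sumq}
\end{align}
Let $I\subset I_j$ be an interval. A failure counted in only one of $L_\theta(I)$ and $L(I)$ lies within $\delta$ of an endpoint of $I$, and (\ref{window}) bounds the number of these. The failures counted in both are covered by (\ref{zbar}) and (\ref{sumq}). This proves (i).

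For (ii), note that $R(t_{j+2})>0$, so $\hat\tau_\theta>t_{j+1}$. After ordering tied failures arbitrarily, $\hat S_\theta(t)$ is a product of factors $1-1/r_i$ over the failures with $e_i(\theta)\le t$, where $r_i^-+1\le r_i\le r_i^+$. Both $-\log(1-1/r_i)$ and $1/R(e_i)$ lie in $[1/r_i^+,1/r_i^-]$, an interval of length $q_i/r_i^-$. For a failure within $\delta$ of $I_l$, $l\le j$, we have $r_i^-\ge R(t_{l+2})\ge n_l^{1-\alpha/2}/8$. Also $D_l\lesssim n_l^{1-\alpha}$. Hence (\ref{window}) and (\ref{sumq}) give
$$
\Big|\log\hat S_\theta(t)+\int_{-\infty}^t\frac{dN}R\Big|\le\xi_n\sum_{l\le j}\frac{D_l}{n_l^{1-\alpha/2}}\le\xi_nn_j^{-\alpha/2}.
$$
On $I_l$ the measure $dN/R-d\Lambda$ agrees with $1\{R\ge n_l^{1-\alpha/2}/8\}\,dM/R$. By Doob's inequality, the expected oscillation of the latter on $I_l$ is $\lesssim n_l^{-1/2+\alpha/4}\le n_l^{-\alpha/2}n_l^{-1/8}$. Summing as in (\ref{omega}), these oscillations are at most $\xi_nn_l^{-\alpha/2}$ for all $l<j^*$. Thus $|\log\{\hat S_\theta(t)/S(t)\}|\le\xi_nn_j^{-\alpha/2}$, which implies (ii).

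For fixed $u<\tau$, only finitely many blocks meet $(-\infty,u]$, and $R(u+4\delta_n)/n$ is bounded away from zero with probability tending to one. The same two steps then show that $\hat S_\theta(u)\to S(u)$ in probability, uniformly on $\Theta_n$. With probability tending to one we also have $u<\hat\tau_\theta\le\tau+\delta_n$. The last assertion follows by dominated convergence, using $\hat S_\theta\le\xi_nS$. \hfill$\Box$

\begin{prop}\label{p:tail}
For every $\epsilon>0$ there are points $u<\tau$, arbitrarily close to $\tau$, such that
$$
\limsup_{n\to\infty}P\Big\{\sup_{\theta\in\Theta_n}\frac{|\int_{(u,\infty)}\hat m_\theta\,dL_\theta|}{n^{1/2}+n|\theta-\theta_0|}>\epsilon\Big\}<\epsilon .
$$
\end{prop}

{\sc Proof:} We work on $E_n$ and again write $\delta=|\theta-\theta_0|$. The variables $\xi_n$ below do not depend on $u$.

Suppose first that $\tau<\tau_F$. Since $\hat\tau_\theta\le\tau+\delta_n$, we have $\|\hat m_\theta\|_{(u,\infty)}\le3(\tau+\delta_n-u)$. Only a bounded number of blocks contain residuals, so Proposition \ref{p:compare}(i) and Doob's inequality give $\osc_\R(L_\theta)\le\xi_n(n^{1/2}+n\delta)$. The claim follows from (\ref{abel}).

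Suppose now that $\tau=\tau_F$. Then $G(t_j)>0$ for all $j$, so $j^*\to\infty$. Take $u=t_{j_0}$ with $j_0\ge1$ fixed, and put $u^*=t_{j^*}$.

{\it Step 1: replacing $L_\theta$ by $L$.} By (\ref{abel}), Propositions \ref{p:envelope} and \ref{p:compare}(i), and (\ref{gain}),
$$
\Big|\int_{(u,\infty)}\hat m_\theta\,d(L_\theta-L)\Big|\le\xi_n\sum_{j=j_0}^Jm_jD_j
\le\xi_n\,n\delta\sum_{j\ge j_0}a_jb_j+o_p(n^{1/2}).
$$
By (\ref{l2}), the series on the right is small when $j_0$ is large.

{\it Step 2: the blocks that are not regular.} We have
$$
\Big|\int_{(u^*,\infty)}\hat m_\theta\,dL\Big|\le\xi_n\sum_{j=j^*}^Jm_j\osc_{I_j}(L),\qquad
E\osc_{I_j}(L)\lesssim\{n_jG(t_j)\}^{1/2}.
$$
Each $j\ge j^*$ has $G(t_{j+2})<n_j^{-\alpha/2}$ or $n_j<\kappa$, and the latter holds for boundedly many $j\le J$. Thus $\sum_{j=j^*}^JG(t_j)\lesssim1$. By the Cauchy--Schwarz inequality, the expectation of the sum in the display is $\lesssim n^{1/2}(\sum_{j\ge j^*}a_j^2)^{1/2}=o(n^{1/2})$.

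{\it Step 3: the regular blocks.} For $u<t\le u^*$ put
$$
\tilde m_\theta(t)=\hat m_\theta(t)\frac{\hat S_\theta(t)}{S(t)}=\frac1{S(t)}\int_t^{\hat\tau_\theta}\hat S_\theta(s)\,ds .
$$
This is a product of two monotone functions, so $\|\tilde m_\theta\|_{I_j}\le\xi_nm_j$ by Proposition \ref{p:envelope}. By Proposition \ref{p:compare}(ii), $\sup_{I_j}|\hat m_\theta-\tilde m_\theta|\le\xi_nm_jn_j^{-\alpha/2}$. Applying (\ref{abel}) to the cells $I_j^l$ of $I_j$ gives
$$
\Big|\int_{I_j}(\hat m_\theta-\tilde m_\theta)\,dL\Big|\le\xi_nm_j\Big\{n_j^{-\alpha/2}\sum_l|L(I_j^l)|+\omega_j\Big\}.
$$
Since $E\sum_l|L(I_j^l)|\lesssim(k_jn_j)^{1/2}$, the expression in braces has expectation $\lesssim n_j^{1/2-\alpha/8}$. By (\ref{gain}), the sum over $j_0\le j<j^*$ is $o_p(n^{1/2})$.

It remains to integrate $\tilde m_\theta$. Let $H(s)=S(s)\int_{(u,s]}dL/S$. This process does not involve $\theta$, and $E|H(s)|^2\le4nS(s)$. By Fubini's theorem,
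$$
\int_{(u,u^*]}\tilde m_\theta\,dL=\int_{(u,u^*]}m\,dL+\int_u^{u^*}\Big\{\frac{\hat S_\theta(s)}{S(s)}-1\Big\}H(s)\,ds+\{\tilde m_\theta(u^*)-m(u^*)\}H(u^*).
$$
The first term has second moment at most $4n\int_u^\infty m^2dF$, a small multiple of $n$ when $j_0$ is large. The second is bounded by $\xi_n\sum_jn_j^{-\alpha/2}\int_{I_j}|H|$, where $E\int_{I_j}|H|\lesssim m_jn_j^{1/2}$. It is therefore $o_p(n^{1/2})$ by (\ref{gain}). The third is at most $\xi_nm_{j^*}|H(u^*)|=O_p(n^{1/2}a_{j^*})=o_p(n^{1/2})$.

All these bounds are uniform on $\Theta_n$. Choosing first $\kappa$ and then $j_0$ large completes the proof. \hfill$\Box$

\subsection{The Buckley--James estimator: asymptotic normality}

\begin{prop}\label{p:linear}
The matrices $A$ and $B$ in (\ref{AB}) are positive definite, and the function (\ref{BJ}) satisfies (\ref{linear}).
\end{prop}

{\sc Proof:} Let $\tau_-$ be the lower endpoint of the support of $F$. Almost surely $\Delta=1$ implies $\tilde C>\tau_-$. By (B), therefore, $\tau_-<\tau$ and $\Gamma(t)$ has a positive definite limit as $t\downarrow\tau_-$. Fix $s_0\in(\tau_-,\tau)$ with $\Gamma(s_0)$ positive definite.

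For $v\ne0$, the function $g(t)=v'\Gamma(t)v=\min_xE\{1(\tilde C\ge t)(v'Z-x)^2\}$ is nonincreasing. As $\lambda\ge0$ and $\lambda(-\infty)=0$, integration by parts gives $\int_{-\infty}^ug\lambda'\,dt\ge g(u)\lambda(u)$. By (\ref{integrable}) and Fubini's theorem,
\begin{equation}\label{Apos}
v'Av=\int_{-\infty}^\tau S(u)\int_{-\infty}^ug(t)\lambda'(t)\,dt\,du\ge\int_{-\infty}^\tau g\,dF\ge g(s_0)F(s_0)>0 .
\end{equation}
Likewise $v'Bv\ge g(s_0)\int_{-\infty}^{s_0}m^2dF>0$.

Let $\gamma=\theta-\theta_0$ and $\hat w(t)=\hat m_\theta(t)1(t\le u)$, where $u\le\infty$. From (\ref{Mi}) we have the pathwise identity $\int\hat w\,dL_\theta=U_1(\theta)+U_2(\theta)$, where
\begin{align}
U_1(\theta)&=\sum_i\int\hat w(t-V_i)\{Z_i-\bar Z_\theta(t-V_i)\}\,dM_i(t),\label{U1}\\
U_2(\theta)&=\int\hat w(t)\sum_i1\{e_i(\theta)\ge t\}\{Z_i-\bar Z_\theta(t)\}\lambda(t+V_i)\,dt.\label{U2}
\end{align}

Now fix $u<\tau$. Let $t<\tau$ be a continuity point of $G$. Only $o_p(n)$ residuals lie within $\delta_n$ of $t$. Hence, in probability and uniformly on $\Theta_n$, $\bar Z_\theta(t)\to\mu(t)$ and
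$$
\hat\Gamma_\theta(t):=\frac1n\sum_i1\{e_i(\theta)\ge t\}\{Z_i-\bar Z_\theta(t)\}^{\otimes2}\to S(t)\Gamma(t).
$$
The norms on $(-\infty,u]$ of $\hat\eta_\theta$ and $\bar Z_\theta$ are $O_p(1)$ uniformly on $\Theta_n$. For $\hat\eta_\theta$ this follows from monotonicity, (\ref{lower}) and Proposition \ref{p:compare}, and for $\bar Z_\theta$ from (\ref{tvz}). Since $\hat m_\theta(t)=\hat\eta_\theta(t)-t$, Lemma \ref{l:w}(ii) applies to $\hat w$ and to the coordinates of $\hat w\bar Z_\theta$. It gives, uniformly on $\Theta_n$,
$$
U_1(\theta)=\sum_i\int_{-\infty}^um(Z_i-\mu)\,dM_i+o_p(n^{1/2}).
$$

In $U_2$ we may subtract $\lambda(t)$ from $\lambda(t+V_i)$, because the covariates are centered over the risk set. By Proposition \ref{p:envelope}, replacing the difference by $V_i\lambda'(t)$ causes an error of at most
$$
\xi_n\,n|\gamma|\sup_{|s|\le\delta_n}\int_{-\infty}^u\bar m(t)|\lambda'(t+s)-\lambda'(t)|\,dt .
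$$
On every half-line $(-\infty,u']$ with $u'<\tau_F$, the function $\bar m$ is comparable to $1+|t|$, and $(1+|t|)\lambda'$ is integrable by (\ref{integrable}). Translation is continuous in $L_1$, so the error is $o_p(n|\gamma|)$. What remains is $n(\int_{-\infty}^u\hat m_\theta\hat\Gamma_\theta\lambda'dt)\gamma$. By dominated convergence,
$$
U_2(\theta)=n\Big\{\int_{-\infty}^umS\,\Gamma\lambda'\,dt+o_p(1)\Big\}\gamma
$$
uniformly on $\Theta_n$.

As $u\uparrow\tau$, this integral tends to $A$, and the variance of $\int_u^\tau m(Z_1-\mu)\,dM_1$ tends to zero. Together with (\ref{rank}) and Proposition \ref{p:tail}, this proves (\ref{linear}). \hfill$\Box$

\medskip
To select a solution we use the Gehan estimator $\tilde\theta_n$ \citep{fr}, which is any minimizer of the convex function $\sum_{i,l}\Delta_i\{e_l(\theta)-e_i(\theta)\}_+$. Any other $n^{1/2}$-consistent estimator may be used in its place.

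\begin{prop}\label{p:normal}
Assume only (A)--(C). With probability tending to one the Buckley--James equation has a solution. If $\hat\theta_n$ is a solution nearest to $\tilde\theta_n$, then
\begin{equation}\label{clt}
n^{1/2}(\hat\theta_n-\theta_0)=A^{-1}n^{1/2}W_n+o_p(1)\ \to_d\ N(0,A^{-1}BA^{-1}).
\end{equation}
Let $v_k$ be the $k$th coordinate vector. The matrix with columns $n^{1/2}\{\Psi_n(\hat\theta_n)-\Psi_n(\hat\theta_n+n^{-1/2}v_k)\}$ is consistent for $A$, and
$$
\hat B_n=\frac1n\sum_i\Delta_i\,\hat m_\theta(e_i(\theta))^2\{Z_i-\bar Z_\theta(e_i(\theta))\}^{\otimes2}\Big|_{\theta=\hat\theta_n}
$$
is consistent for $B$.
\end{prop}

{\sc Proof:} We first check that $\tilde\theta_n$ is $n^{1/2}$-consistent under these assumptions. After division by $n(n-1)$, its criterion has as a subgradient the $U$-statistic $\Phi_n(\theta)$ with kernel $\Delta_1(Z_1-Z_2)1\{e_2(\theta)\ge e_1(\theta)\}$. Let $\Phi(\theta)$ be its mean. The coordinates of these kernels form bounded VC classes. Hoeffding's representation of a $U$-statistic as an average of i.i.d. means and Theorem 2.14.1 of \cite{vw} give $\sup_\theta|\Phi_n-\Phi|=O_p(n^{-1/2})$. With $\gamma=\theta-\theta_0$ and $e=e_1(\theta)\wedge e_2(\theta)$, (\ref{Mi}) and symmetry give
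$$
\gamma'\Phi(\theta)=\tfrac12E[(V_1-V_2)\{\Lambda(e+V_1)-\Lambda(e+V_2)\}].
$$
The integrand is nonnegative. If $\gamma\to0$ and $\gamma/|\gamma|\to v$, Fatou's lemma yields
$$
\liminf|\gamma|^{-2}\gamma'\Phi(\theta)\ge\tfrac12E[\{v'(Z_1-Z_2)\}^2\lambda(e_1\wedge e_2)].
$$
The right side is positive, as one sees by restricting to the event $\{\tilde C_1\wedge\tilde C_2\ge s_0,\ \eps_1<\eps_2\wedge s_0\}$. So, with probability close to one when $K$ and $n$ are large, $\gamma'\Phi_n(\theta)>0$ on the sphere $|\gamma|=Kn^{-1/2}$. By convexity, minimizers then exist and all lie inside the sphere.

Existence and (\ref{clt}) now follow from Proposition \ref{p:linear} with $\alpha=1/2$, Lemma \ref{l:z}(i) and the central limit theorem. The statement about $A$ is immediate from (\ref{linear}).

For $\hat B_n$, Proposition \ref{p:envelope} and (\ref{small}) bound the $i$th summand by $\xi_n\Delta_i\{1+\bar m(\eps_i)\}^2$. Since $\bar m\in L_2(F)$, the failures outside a large compact subset of $(-\infty,\tau)$ contribute arbitrarily little. On such a compact set $\hat m_\theta\to m$ uniformly, because $\hat\eta_\theta$ is monotone and has a continuous limit. On this set, too, (\ref{zbar}) and (\ref{sumq}) allow us to replace $\bar Z_\theta(e_i(\theta))$ by $\bar Z(e_i)$, and $\bar Z\to\mu$ uniformly. The law of large numbers completes the proof. \hfill$\Box$

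\medskip
The variance in (\ref{clt}) has the form found by \cite{ly} for their modified estimator. Without censoring, $A={\rm Var}(Z)$ and $B={\rm Var}(\eps){\rm Var}(Z)$, and (\ref{clt}) is the usual limit for least squares.

\subsection{The Buckley--James estimator: the set of all solutions}

Under (E) no selection rule is needed, and the parameter does not have to be confined to a compact set.

\begin{prop}\label{p:global}
Assume (A)--(C) and (E), and let ${\cal S}_n$ be the set of all solutions in $\R^d$. Then
$$
\sup_{\theta\in{\cal S}_n}|\theta-\theta_0-A^{-1}W_n|=o_p(n^{-1/2}).
$$
Hence (\ref{clt}) holds for every sequence of solutions. It also holds for the $k_n$th iterate of the Buckley--James algorithm started at $\tilde\theta_n$, for any $k_n\to\infty$.
\end{prop}

{\sc Proof:} We verify (\ref{inward}). Let $\gamma=\theta-\theta_0\ne0$ be arbitrary. By (\ref{rank}), $-n\Psi_n=U_1+U_2$, with $u=\infty$ in (\ref{U1}) and (\ref{U2}).

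Under (E) the right tail of $\eps$ is at most exponential, so $\hat\tau_\theta\le O_p(\log n)+|\gamma|$. By (\ref{lower}) and monotonicity, the norm of $\hat\eta_\theta$ on $(-\infty,\hat\tau_\theta]$ is at most $O_p(\log n)(1+|\gamma|)$. By (\ref{tvz}), that of $\bar Z_\theta$ is at most $1+2\log n$. Lemma \ref{l:w}(i) gives
\begin{equation}\label{U1bound}
|U_1(\theta)|\le O_p(n^{1/2}\log^2n)(1+|\gamma|)\quad\mbox{uniformly in }\theta\in\R^d .
\end{equation}

Writing the centered sum in (\ref{U2}) as a sum over pairs, we find
\begin{equation}\label{pairs}
\gamma'U_2(\theta)=\sum_{i<l}\int_{-\infty}^{e_i(\theta)\wedge e_l(\theta)}\frac{\hat m_\theta(t)}{R_\theta(t)}(V_i-V_l)\{\lambda(t+V_i)-\lambda(t+V_l)\}\,dt .
\end{equation}
Every integrand is nonnegative by (E), so we may keep only some pairs and some values of $t$.

Take $s_0$ from the proof of Proposition \ref{p:linear}, and $s_1<s_0$ with $\lambda(s_1)>0$. The subjects with $e_i\ge s_0$ form a positive limiting fraction of the sample, and their covariates have a positive definite limiting covariance matrix. If numbers in $[-2,2]$ have mean zero and mean square at least $c_0$, then a fraction at least $c_0/16$ of them are at least $c_0/8$, and the same holds for their negatives. So there is $c>0$ for which the following holds with probability tending to one. For every $\gamma\ne0$, the set $\{i:e_i\ge s_0\}$ has subsets ${\cal I}_+$ and ${\cal I}_-$, each of size at least $cn$, such that $V_i-V_l\ge c|\gamma|$ for $i\in{\cal I}_+$ and $l\in{\cal I}_-$.

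For such a pair and $t\le s_1-V_i$, both subjects are at risk. Keeping only ${\cal I}_-$ in the first inequality of (\ref{lower}) gives $\hat m_\theta(t)\ge c(s_0-s_1+c|\gamma|)$. Moreover, by continuity of $\lambda$,
$$
\int_{-\infty}^{s_1-V_i}\{\lambda(t+V_i)-\lambda(t+V_l)\}\,dt\ge\Lambda(s_1)-\Lambda(s_1-c|\gamma|)\ge c_1(|\gamma|\wedge1)
$$
for some $c_1>0$. There are at least $c^2n^2$ pairs, and $R_\theta\le n$. Hence, for some $c_2>0$, (\ref{pairs}) gives
$$
\gamma'U_2(\theta)\ge c_2n(1+|\gamma|)|\gamma|(|\gamma|\wedge1)\ge c_2n|\gamma|^2 .
$$
Since $\alpha<1/2$, this and (\ref{U1bound}) imply (\ref{inward}). The first assertion follows from Proposition \ref{p:linear} and Lemma \ref{l:z}(ii).

For the algorithm we use an observation of \cite{jly}. Let $\Sigma={\rm Var}(Z)$. In (\ref{Apos}) we now have $\lambda'\ge0$ and $g\le v'\Sigma v$, so $v'Av\le F(\tau)\,v'\Sigma v$. Thus $2\Sigma-A$ is positive definite, and Lemma \ref{l:z}(iii) applies. \hfill$\Box$

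\medskip
The monotonicity in (E) cannot simply be dropped.

\begin{prop}\label{p:example}
There is a model with $d=1$ and $\theta_0=0$ that satisfies (A)--(D) with $\alpha<1/2$ and has the following property. With probability tending to one, $\Psi_n$ has an exact root that is an attracting fixed point of the Buckley--James algorithm, and this root converges to $2$ in probability.
\end{prop}

{\sc Proof:} Let $Z$ be uniform on $\{0,2,3\}$. Let $\eps=156\,\beta+\zeta$, where $\beta$ is Bernoulli$(1/2)$, $\zeta$ has density $4\cos^2(2\pi t)$ on $[-1/4,1/4]$, and $Z$, $\beta$, $\zeta$ are independent. Let $C=-1$ if $Z=2$, and $C=200$ otherwise. A subject is then censored exactly when $Z=2$. Assumptions (A)--(C) hold, and so does (D) for every $\alpha\in(1/3,1/2]$.

For $3/2\le\theta\le5/2$, all censored residuals equal $-1-2\theta$. The residuals above this value are those with $Z=0$ and those with $Z=3$ and $\beta=1$. All of them are uncensored, so the imputed value is their average, which converges to $\{2\cdot78+(156-3\theta)\}/3=104-\theta$. Thus $\Psi_n$ is affine on $[3/2,5/2]$. As $EZ=5/3$, it converges there to
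$$
\frac13\Big\{-\frac53\cdot78+\frac13(104-\theta)+\frac43(78-3\theta)\Big\}=\frac{13}9(2-\theta).
$$
Since ${\rm Var}(Z)=14/9$, the slope of the iteration map on this interval converges to $1/14$. \hfill$\Box$

\section{Discussion}

Propositions \ref{p:normal} and \ref{p:global} show that the Buckley--James equation needs no tail modification for asymptotic normality or for Wald inference. The censoring time may be discrete or fixed, may depend on the covariates, and may have a shorter or a longer tail than the error. The second moment in (C) cannot be weakened in general, since it is already needed for least squares without censoring. When follow-up is limited, so that $\tau<\tau_F$, the law of the data does not involve $\lambda$ beyond $\tau$, and the assumptions on the right tail of the error are immaterial.

The Buckley--James algorithm often ends in a cycle instead of a fixed point. Under (E), Lemma \ref{l:z}(iii) shows that a cycle reached from a root-$n$ consistent start has diameter $o_p(n^{-1/2})$, so the choice of a point on it does not affect first order inference. Proposition \ref{p:example} shows that the starting value can matter for other error distributions.

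Three questions are not addressed here. The comparison of risk sets in Section 3.1 uses bounded covariates, and we have not treated unbounded ones. We have not proved that the algorithm reaches the solutions from an arbitrary start, even under (E). Finally, our results concern the slope. The intercept $E\eps$ is not identified when $\tau<\tau_F$; see \cite{dn} for conditions under which it can be estimated consistently.

\section*{Appendix: Proofs of Lemmas \ref{l:z} and \ref{l:w}}

\subsection*{Proof of Lemma \ref{l:z}}

Fix $K$. By (\ref{linear}) with $2K$ in place of $K$, there is $r_n=o_p(1)$ such that
$$
|y+A(\theta-\theta_n^*)|\le r_n(n^{-1/2}+|\theta_n^*-\theta_0|+|\theta-\theta_n^*|)
$$
whenever $|\theta-\theta_0|\le Kn^{-\alpha}$ and $y\in\overline\Psi_n(\theta)$. The bound passes from $\Psi_n$ to $\overline\Psi_n$ because closed balls are convex. Taking $|y|\le c_n$ gives
\begin{equation}\tag{A.1}
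\sup\{|\theta-\theta_n^*|:\theta\in{\cal S}_n,\ |\theta-\theta_0|\le Kn^{-\alpha}\}=o_p(n^{-1/2}).
\end{equation}

Fix $\epsilon>0$, and let $\Psi_n^r(\theta)$ be the average of $\Psi_n$ over the ball of radius $r$ about $\theta$. This map is continuous. By (\ref{linear}) and positive definiteness of $A$, with probability tending to one we have $(\theta-\theta_n^*)'\Psi_n^r(\theta)<0$ on the sphere $|\theta-\theta_n^*|=\epsilon n^{-1/2}$ for all small $r$. Brouwer's theorem then gives a zero $\theta_r$ of $\Psi_n^r$ inside the sphere. Any accumulation point $\theta$ of $\theta_r$ as $r\downarrow0$ has $0\in\overline\Psi_n(\theta)$. So the distance from $\theta_n^*$ to ${\cal S}_n$ is $o_p(n^{-1/2})$. A solution nearest to $\tilde\theta_n$ is therefore $n^{1/2}$-consistent, and (A.1) proves (i).

For $|\theta-\theta_0|>n^{-\alpha}$, inequality (\ref{inward}) passes to every $y\in\overline\Psi_n(\theta)$ and gives $|y|\ge cn^{-\alpha}>c_n$ for large $n$. There is thus no solution in this region, and (A.1) proves (ii).

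In the norm $|x|_\Sigma=(x'\Sigma x)^{1/2}$, the map $x\mapsto x-\Sigma^{-1}Ax$ has operator norm $q<1$. By (\ref{linear}),
$$
|\theta+\Sigma_n^{-1}\Psi_n(\theta)-\theta_n^*|_\Sigma\le q|\theta-\theta_n^*|_\Sigma+o_p(n^{-1/2})
$$
uniformly on the ball $|\theta-\theta_n^*|_\Sigma\le Kn^{-1/2}$. With probability tending to one, the iteration maps this ball into itself. If the ball contains $\theta^{(0)}$, which has probability close to one for large $K$, then $|\theta^{(k)}-\theta_n^*|_\Sigma\le q^kKn^{-1/2}+o_p(n^{-1/2})$ uniformly in $k$. This proves (iii). \hfill$\Box$

\subsection*{Proof of Lemma \ref{l:w}}

Consider the class ${\cal M}$ of functions of one observation
$$
b(Z_1)\int1(t-\gamma'Z_1\in H)\,t^k\,dM_1(t),
$$
where $\gamma\in\R^d$, $k\in\{0,1\}$, $H$ is a half-line or $\R$, and $b$ is a monomial of degree at most two. These functions have mean zero, because $M_1$ is a martingale given $(\tilde C_1,Z_1)$. For $H=(-\infty,s]$ the integral equals
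$$
\eps_1^k\,1\{\eps_1\le\tilde C_1\wedge(s+\gamma'Z_1)\}-\int_{-\infty}^{\eps_1\wedge\tilde C_1\wedge(s+\gamma'Z_1)}t^k\,d\Lambda(t).
$$
Open half-lines are similar, and right half-lines are obtained by taking differences. The functions $s+\gamma'Z_1$ form a finite dimensional vector space, and $x\mapsto\int_{-\infty}^xt^kd\Lambda$ is a difference of two monotone functions. By Lemmas 2.6.15 and 2.6.18 of \cite{vw}, ${\cal M}$ is therefore built from finitely many VC-subgraph classes by sums and unions. They have the common envelope
$$
1+|\eps_1|+\int_{-\infty}^{\eps_1}(1+|t|)\,d\Lambda(t).
$$
This is square integrable, since by the martingale isometry the integral differs from $1+|\eps_1|$ by a variable with second moment $E(1+|\eps|)^2$. Hence ${\cal M}$ is Donsker.

With $V=\gamma'Z_1$ we have
$$
w(t-V)=w_1(t-V)+t\,w_2(t-V)-V\,w_2(t-V).
$$
As in (\ref{abel}), each $w_k$ is a uniform limit of linear combinations of indicators of sets $H$, with coefficients of total size at most $\|w_k\|_\R$. So the function $a(Z_1)\int w(t-V)\,dM_1(t)$ lies in a multiple of the symmetric convex hull of ${\cal M}$, closed under simultaneous pointwise and $L_2$ limits. The multiple is at most a constant times $\|w_1\|_\R+(1+|\gamma|)\|w_2\|_\R$. This proves (i).

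The closed hull is Donsker by Theorems 2.10.2 and 2.10.3 of \cite{vw}. By asymptotic equicontinuity and the martingale isometry, (ii) follows once we show that
$$
\sup_{|\gamma|\le\delta_n}\ \sup_{|v|\le\delta_n}\int\{\hat w_\gamma(t-v)-w(t)\}^2f(t)\,dt=o_p(1).
$$
The weights are bounded by $O_p(1)(1+|t|)$, and $E\eps^2<\infty$, so it suffices to integrate over a compact interval. As $f$ is bounded, we may then use Lebesgue measure. Write the difference as $(\hat w_\gamma-w)(t-v)+\{w(t-v)-w(t)\}$. The first part is $o_p(1)$ in $L_2$ by a change of variable and dominated convergence. The second tends to zero in $L_2$ by continuity of translation. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem[Buckley and James(1979)]{bj}
Buckley, J. and James, I. (1979). Linear regression with censored data. {\it Biometrika} {\bf 66}, 429--436.

\bibitem[Daniels(1945)]{daniels}
Daniels, H. E. (1945). The statistical theory of the strength of bundles of threads. I. {\it Proc. Roy. Soc. London Ser. A} {\bf 183}, 405--435.

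\bibitem[Ding and Nan(2015)]{dn}
Ding, Y. and Nan, B. (2015). Estimating mean survival time: when is it possible? {\it Scand. J. Statist.} {\bf 42}, 397--413.

\bibitem[Efron and Johnstone(1990)]{ej}
Efron, B. and Johnstone, I. M. (1990). Fisher's information in terms of the hazard rate. {\it Ann. Statist.} {\bf 18}, 38--62.

\bibitem[Fygenson and Ritov(1994)]{fr}
Fygenson, M. and Ritov, Y. (1994). Monotone estimating equations for censored data. {\it Ann. Statist.} {\bf 22}, 732--746.

\bibitem[Gill(1980)]{gill}
Gill, R. D. (1980). {\it Censoring and Stochastic Integrals}. Mathematical Centre Tracts 124, Amsterdam.

\bibitem[James and Smith(1984)]{js}
James, I. R. and Smith, P. J. (1984). Consistency results for linear regression with censored data. {\it Ann. Statist.} {\bf 12}, 590--600.

\bibitem[Jin, Lin and Ying(2006)]{jly}
Jin, Z., Lin, D. Y. and Ying, Z. (2006). On least-squares regression with censored data. {\it Biometrika} {\bf 93}, 147--161.

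\bibitem[Kong and Yu(2007)]{ky}
Kong, F. and Yu, Q. (2007). Asymptotic distributions of the Buckley--James estimator under nonstandard conditions. {\it Statist. Sinica} {\bf 17}, 341--360.

\bibitem[Lai and Ying(1991)]{ly}
Lai, T. L. and Ying, Z. (1991). Large sample theory of a modified Buckley--James estimator for regression analysis with censored data. {\it Ann. Statist.} {\bf 19}, 1370--1402.

\bibitem[Miller and Halpern(1982)]{mh}
Miller, R. and Halpern, J. (1982). Regression with censored data. {\it Biometrika} {\bf 69}, 521--531.

\bibitem[Nan, Kalbfleisch and Yu(2009)]{nky}
Nan, B., Kalbfleisch, J. D. and Yu, M. (2009). Asymptotic theory for the semiparametric accelerated failure time model with missing data. {\it Ann. Statist.} {\bf 37}, 2351--2376.

\bibitem[Nan and Wellner(2012)]{nw}
Nan, B. and Wellner, J. A. (2012). A general semiparametric Z-estimation approach for case-cohort studies. arXiv:1204.2579.

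\bibitem[Ritov(1990)]{ritov}
Ritov, Y. (1990). Estimation in a linear regression model with censored data. {\it Ann. Statist.} {\bf 18}, 303--328.

\bibitem[Ritov and Wellner(1988)]{rw}
Ritov, Y. and Wellner, J. A. (1988). Censoring, martingales, and the Cox model. {\it Contemp. Math.} {\bf 80}, 191--219.

\bibitem[Salibian-Barrera and Yohai(2008)]{sy}
Salibian-Barrera, M. and Yohai, V. J. (2008). High breakdown point robust regression with censored data. {\it Ann. Statist.} {\bf 36}, 118--146.

\bibitem[Tsiatis(1990)]{tsiatis}
Tsiatis, A. A. (1990). Estimating regression parameters using linear rank tests for censored data. {\it Ann. Statist.} {\bf 18}, 354--372.

\bibitem[van der Vaart and Wellner(1996)]{vw}
van der Vaart, A. W. and Wellner, J. A. (1996). {\it Weak Convergence and Empirical Processes}. Springer, New York.

\bibitem[Ying(1993)]{ying}
Ying, Z. (1993). A large sample study of rank estimation for censored regression data. {\it Ann. Statist.} {\bf 21}, 76--99.

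\end{thebibliography}

\end{document}
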